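\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Globally Well-Posed Coupling of Hierarchical Gas Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study junctions of pipes governed by the polytropic Euler equations, the isentropic Euler equations, or their small-velocity approximation. {\sc Mindt}, {\sc Lang} and {\sc Domschke} couple these models by equal total enthalpy and an entropy mix, and state that the generalised Riemann problem is well-posed near subsonic stationary states. We show that this holds precisely when an explicit number does not vanish. If there is one incoming pipe, or no outgoing polytropic pipe, uniqueness extends to data of any size. In all other configurations the statement has counterexamples, and exact conservation of mass, energy and entropy is itself an obstruction. We then couple by total pressure and an enthalpy mix, which gives the same conditions for subsonic streams of equal entropy. The Riemann problem now has a unique solution, with continuously depending junction fluxes, for all data that do not evacuate the junction. Neither smallness, subsonic data nor prescribed flow directions are needed. Finally, we construct global solutions of small total variation in which the flow at the junction may stop and reverse.
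\end{abstract}

\section{Introduction}
Simulations of gas networks combine pipe models of different accuracy and join them by algebraic conditions at the nodes. In operation, streams of different temperature merge, branches come to rest, and flows change direction. A coupling condition should determine the solution in all these situations.

For isentropic gas there is a large-data theory. The generalised Riemann problem was studied by {\sc Colombo} and {\sc Garavello} \cite{CGa}. {\sc Reigstad} \cite{R} treated equality of the Bernoulli invariant in the subsonic region by reduction to a monotone scalar equation. {\sc Holle}, {\sc Herty} and {\sc Westdickenberg} \cite{HHW} obtained existence and uniqueness in the whole state space for a coupling based on an artificial state at rest. They also derive a counterpart for full gas dynamics, but their global theorem concerns the isentropic system.

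The results we know for general junctions of the $3\times3$ Euler system are local and have fixed flow directions. {\sc Colombo} and {\sc Mauri} \cite{CM} and {\sc Herty} \cite{H} allow one outgoing pipe. {\sc Lang} and {\sc Mindt} \cite{LM} asked for physically sound, well-posed conditions for any number of pipes and flexible flow directions, and proposed equal total enthalpy together with an entropy mix. {\sc Mindt}, {\sc Lang} and {\sc Domschke} \cite{MLD} extended these conditions to a hierarchy of three models. Their Theorem~4.1 asserts existence, uniqueness and Lipschitz stability near every subsonic stationary state with nonzero velocities.

In this paper, we first prove a global result for the whole hierarchy and every $\gamma>1$. With equal total pressure and an enthalpy mix, the Riemann problem is uniquely solvable for arbitrary data, subject only to a necessary no-vacuum condition (Theorem~\ref{th:global}). Stagnant, reversing, choked and supersonic flows are included. For subsonic flow, these conditions differ from those of \cite{MLD} only when different entropies meet.

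Some change is unavoidable in that case. Theorem~\ref{th:enthalpy} gives the exact range of validity of \cite[Theorem~4.1]{MLD} and \cite[Theorem~2.1]{LM}. Both are false as stated when two streams merge into a polytropic pipe. In the configurations where they hold for all stationary states, we remove the smallness assumption from the uniqueness statement. Proposition~\ref{pr:nogo} shows that the failure is not repaired by other conditions conserving mass, energy and entropy. Lastly, Theorem~\ref{th:reversal} gives global weak solutions near stationary states with stagnant pipes, where the junction is a characteristic boundary.

Equal total pressure and perfect mixing are familiar modelling assumptions; for mixing rules see \cite{GK,SSW}. The use of a monotone junction parameter comes from \cite{R,HHW}. What is added here is a comparison principle for two parameters, and a term in the Glimm functional that controls returning contact discontinuities. We do not treat compressors or source terms, and we do not prove uniqueness for the Cauchy problem with stagnant pipes.

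Sect.~\ref{sec:models} recalls the models and Sect.~\ref{sec:coupling} states the coupling conditions. Riemann problems are solved in Sect.~\ref{sec:riemann} and Cauchy problems in Sect.~\ref{sec:cauchy}.

\section{Model Hierarchy for Polytropic Euler Equations}\label{sec:models}
Let $\gamma=c_p/c_v>1$ and $q=\rho u$. The models of \cite{MLD} have the form $\partial_tU+\partial_xF(U)=0$ with
\[
\begin{array}{lll}
\cM_1: & U=(\rho,q,E), & F=(q,\;qu+p,\;u(E+p)),\\
\cM_2: & U=(\rho,q), & F=(q,\;qu+p),\\
\cM_3: & U=(\rho,q), & F=(q,\;p).
\end{array}
\]
In $\cM_1$ we have $E=p/(\gamma-1)+\rho u^2/2$. In the isentropic models $\cM_2$ and $\cM_3$ we have $p=\kappa\rho^\gamma$, with a given constant $\kappa>0$ for each pipe. With $c^2=\gamma p/\rho$, the characteristic speeds are $u-c,u,u+c$ for $\cM_1$, $u\pm c$ for $\cM_2$, and $\pm c$ for $\cM_3$. States always have $\rho,p>0$. A state is \emph{subsonic} if $|u|<c$.

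We replace the entropy $s=c_v\ln(p/\rho^\gamma)+s_0$ by the potential temperature $\theta$, and put
\[
\theta=\frac{p^{1/\gamma}}{\rho}=e^{(s-s_0)/c_p},\qquad
\pi(p)=\frac{\gamma}{\gamma-1}\,p^{\frac{\gamma-1}{\gamma}},\qquad
w=q\theta=p^{1/\gamma}u .
\]
Then $c^2=(\gamma-1)\theta\pi$. The total enthalpy is $h=\theta\pi+\chi u^2/2$, where $\chi=1$ for $\cM_1,\cM_2$ and $\chi=0$ for $\cM_3$. The quantity
\[
P=\frac h\theta=\pi(p)+\chi\frac{u^2}{2\theta}
\]
is the value of $\pi$ at the stagnation pressure. For brevity we call $P$ the \emph{total pressure}. We write $z^\pm=\max\{\pm z,0\}$.

\section{Thermodynamically Consistent Model Coupling}\label{sec:coupling}
Consider $N\ge2$ pipes, each parametrised by $x>0$, with cross sections $a_j>0$, arbitrary models and fluxes $F_j$. Let $U_j$ be the trace at $x=0^+$ in pipe $j$. Put $\I_i=\{j:u_j<0\}$ and $\I_o=\{j:u_j>0\}$, and let $\I_o^1$ be the set of outgoing $\cM_1$-pipes. We always require
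\begin{equation}\tag{M}
\sum_{j=1}^Na_jq_j=0 .
\end{equation}

\subsection{Coupling by enthalpy and entropy}
The conditions of \cite{LM,MLD} are (M) and
\begin{align}
h_1&=\dots=h_N,\tag{H}\\
s_j&=s^*:=\frac{\sum_{k\in\I_i}a_kq_ks_k}{\sum_{k\in\I_i}a_kq_k},\qquad j\in\I_o^1 .\tag{S}
\end{align}
As in the coupling function of \cite[Sect.~4.1]{MLD}, the entropy of an isentropic pipe is a given constant.

\subsection{Coupling by total pressure}
A trace in $\cM_1$ or $\cM_2$ is called \emph{choked} if $u\le-c$. If $u<-c$, let $U^\sharp$ be the subsonic state behind a standing shock, so that $F(U^\sharp)=F(U)$. For all other traces let $U^\sharp=U$. We require (M) and, for some $P^*>0$,
\begin{align}
&\left\{\begin{array}{ll}
P_j=P^*&\text{if $U_j$ is not choked},\\
P_j^\sharp\ge P^*&\text{if $U_j$ is choked},\\
u_j\le c_j&\text{in $\cM_1$- and $\cM_2$-pipes},
\end{array}\right.\tag{P}\\[1mm]
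&h_j=h^*:=\frac{\sum_{k\in\I_i}a_kq_kh_k^\sharp}{\sum_{k\in\I_i}a_kq_k},\qquad j\in\I_o^1 .\tag{E}
\end{align}
For subsonic traces, (P) just says $P_1=\dots=P_N$. The inequalities are the usual rules for gas entering and leaving a chamber at rest.

Suppose that the traces are subsonic with nonzero velocities, and that all incoming and all isentropic pipes have the same entropy. Since $h=\theta P$, the conditions (M), (P), (E) are then equivalent to (M), (H), (S). This covers every junction of $\cM_1$-pipes with one incoming pipe.

If all pipes use $\cM_1$, then $h^\sharp=h$, and (M), (E) conserve energy. Moreover, $h_k=\theta_k^\sharp P_k^\sharp\ge\theta_kP^*$ for $k\in\I_i$. Hence the outgoing potential temperature $h^*/P^*$ is at least the flux-weighted mean of the incoming ones. Concavity of the logarithm gives the second law, $\sum_ja_jq_js_j\ge0$.

\section{Generalised Riemann Problems for Model Coupling}\label{sec:riemann}
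We use the notion of solution from \cite{CGa,MLD}, without restriction to subsonic states.

\begin{definition}
A state $U$ is \emph{attainable} from $\hat U$ if the Lax solution with left state $U$ and right state $\hat U$ has the trace $U$ at $x=0^+$. Vacuum regions are allowed in this solution. A \emph{solution of the generalised Riemann problem} with constant data $\hat U_1,\dots,\hat U_N$ consists of the restrictions to $x>0$ of such Lax solutions, whose traces $U_1,\dots,U_N$ satisfy the coupling conditions. Data that satisfy the coupling conditions themselves are called \emph{stationary}.
\end{definition}

Thus $U$ is attainable if and only if there is no wave of negative speed and no standing discontinuity.

\subsection{Traces in a single pipe}
Fix $\hat U$. Let $W(p)$ be the left state with pressure $p>0$ that is joined to $\hat U$ by a wave of the last family. Denote its velocity by $v(p)$ and its potential temperature by $\vartheta(p)$. We recall the standard formulas \cite{MLD,T}. In $\cM_1$ and $\cM_2$,
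\[
v-\hat u=\begin{cases}\frac{2}{\gamma-1}(c-\hat c),&p\le\hat p,\\[1mm]
\sqrt{(p-\hat p)(1/\hat\rho-1/\rho)},&p>\hat p.\end{cases}
\]
In $\cM_3$,
\[
q-\hat q=\begin{cases}\frac{2}{\gamma+1}(\rho c-\hat\rho\hat c),&p\le\hat p,\\[1mm]
\sqrt{(p-\hat p)(\rho-\hat\rho)},&p>\hat p.\end{cases}
\]
We have $\vartheta=\hat\theta$ except for shocks in $\cM_1$, where
\[
\rho=\hat\rho\,\frac{p+\mu\hat p}{\mu p+\hat p},\qquad\mu=\frac{\gamma-1}{\gamma+1}.
\]
The map $W$ is $C^1$ in $(p,\hat U)$. Moreover, $v'>0$ in $\cM_1,\cM_2$, and $q'>0$ in $\cM_3$.

Let $p^0$ be the zero of $v$, with $p^0=0$ if there is none. We also define a critical pressure $p^c$. In $\cM_3$, or if $p^0=0$, let $p^c=0$. Otherwise, $p^c$ is the zero of $v+c$ in $(0,\hat p]$ if $\hat u\ge-\hat c$, and the pressure at which the shock speed vanishes if $\hat u<-\hat c$. In both cases $0<p^c<p^0$. Put $P^0=\pi(p^0)$. Let $P^c$ be the total pressure of $W(p^c)$, with $P^c=0$ if $p^c=0$.

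\begin{lemma}\label{le:in}
The attainable states with $u\le0$ are the states $W(p)$ with $p^c<p\le p^0$, which are not choked, and, if $p^c>0$, one choked state $U$ with $U^\sharp=W(p^c)$. Along $W$ we have $\vartheta'\ge0$, and
\[
P'>0,\quad w'>0,\quad h'>0,\quad q'>0\qquad\text{for }p^c<p\le p^0 .
\]
\end{lemma}

\begin{proof}
In $\cM_3$, all $1$-waves have negative speed and all $2$-waves positive speed, so the claims are immediate. Consider $\cM_1$ and $\cM_2$. If $u\le0$, a $1$-wave or a contact would violate attainability, so the state is some $W(p)$. If $\hat u\ge-\hat c$, the remaining wave is admissible exactly for $p\ge p^c$, and $W(p^c)$ is sonic. If $\hat u<-\hat c$, it must be absent or a shock of positive speed, that is, $p=\hat p$ or $p>p^c$. Behind such a shock $v+c>0$ by the Lax inequalities. This proves the first claim.

Let $V=1/\rho$. On the rarefaction branch $v'=V/c$, so
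\[
\vartheta P'=V(c+v)/c,\qquad p^{-1/\gamma}w'=V(c+v)/c^2 ,
\]
and both are positive for $p>p^c$.

On the shock branch, let $S$ be the shock speed and $J=\rho(S-v)>0$. Then $J^2=(p-\hat p)/(\hat V-V)$ and $v-\hat u=(p-\hat p)/J$. Put $A=-J^2V'$ and $B=J^2V/(\gamma p)=(S-v)^2/c^2<1$. Differentiating $(v-\hat u)^2=(p-\hat p)(\hat V-V)$ and $\vartheta=p^{1/\gamma}V$ gives
\[
2Jv'=1+A,\qquad J^2V\vartheta'/\vartheta=B-A .
\]
In $\cM_2$ we have $A=B$. In $\cM_1$,
\[
1-A=\frac{p-\hat p}{p+\mu\hat p},\qquad 1-B=\frac{p-\hat p}{(1+\mu)p}.
\]
In both models, therefore, $1-B\le1-A\le2(1-B)$. This means $A\le B$ and $1+A\ge2B$. In particular $\vartheta'\ge0$. For $p^c<p\le p^0$ we have $S>0$, so $0\le-v<JV$. Hence
\begin{align*}
\vartheta P'&=V+vv'-\frac{v^2\vartheta'}{2\vartheta}\ge V\Big(1-\frac{1+A}2-\frac{B-A}2\Big)=\frac V2(1-B)>0,\\
p^{-1/\gamma}w'&=v'+\frac v{\gamma p}>\frac1J\Big(\frac{1+A}2-B\Big)\ge0 .
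\end{align*}
The claims for $h=\vartheta P$ and $q=w/\vartheta$ follow, since $w\le0$.
\end{proof}

The smallest mass flux of $W(p)$ for $p\ge p^c$, understood as a limit and capped at zero in $\cM_1,\cM_2$, is
\begin{equation}\label{eq:qmin}
q^{\min}=\begin{cases}
\hat q&\text{in $\cM_1,\cM_2$ if }\hat u\le-\hat c,\\[1mm]
-\hat\rho\hat c\,\Big[\Big(\dfrac{2-(\gamma-1)\hat u/\hat c}{\gamma+1}\Big)^+\Big]^{\frac{\gamma+1}{\gamma-1}}&\text{in $\cM_1,\cM_2$ if }\hat u>-\hat c,\\[3mm]
\hat q-\frac2{\gamma+1}\hat\rho\hat c&\text{in }\cM_3 .
\end{cases}
\end{equation}

\begin{lemma}\label{le:pipe}
For all $P,\theta>0$ there is exactly one attainable state that satisfies {\rm(P)} with $P^*=P$ and, if it is an outgoing $\cM_1$-state, has potential temperature $\theta$. Let $q(P,\theta)$ be its mass flux, and set
\[
e(P,\theta)=qh^\sharp/P\quad\text{if }q<0,\qquad e(P,\theta)=q\,\theta\quad\text{if }q\ge0 .
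\]
The functions $q$, $e$ and the flux $F$ of this state are continuous in $(P,\theta,\hat U)$. Moreover:
\begin{enumerate}
\item[(i)] $q$ has the sign of $P-P^0$. For $P<P^0$, $q$ and $e$ do not depend on $\theta$, and $e/q\ge\hat\theta$ is bounded for $P$ away from zero.
\item[(ii)] $e$ is strictly increasing in $P$ and non-decreasing in $\theta$.
\item[(iii)] $q$ is non-decreasing in $P$, strictly so for $P>P^c$, and non-increasing in $\theta$.
\item[(iv)] $q(P,\theta)\to q^{\min}$ as $P\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\cM_3$ the state is $W(p)$ with $\pi(p)=P$, and all claims are clear. Consider $\cM_1$ and $\cM_2$.

By Lemma~\ref{le:in}, a suitable state with $u\le0$ exists if and only if $P\le P^0$, and it is unique. For $P^c<P\le P^0$ it is some $W(p)$, and $e=w$. For $P\le P^c$ it is the choked state. There $q=q^{\min}<0$ and $e=q^{\min}\vartheta(p^c)P^c/P$. This gives the assertions in the range $P\le P^0$.

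Next we look for states with $u>0$. In $\cM_2$, read $\hat\theta$ for $\theta$ in the following formulas. A state with the values $P,\theta$ and pressure $p$ has $u=\sqrt{2\theta(P-\pi(p))}$. It satisfies $u\le c$ if and only if $p\ge p^s$, where $\pi(p^s)=2P/(\gamma+1)$. Its Riemann problem with $\hat U$ has a $1$-shock, no $1$-wave, or a $1$-rarefaction according as $v(p)<u$, $v(p)=u$ or $v(p)>u$. A $1$-shock has negative speed. A $1$-rarefaction has non-negative speeds only if $p=p^s$. All other waves have positive speed.

Let $\tilde p$ be the solution of
\[
\pi(p)+v^+(p)^2/(2\theta)=P .
\]
The left side is strictly increasing, and we put $\tilde p=0$ if it always exceeds $P$. The preceding discussion shows that a suitable state with $u>0$ exists if and only if $P>P^0$, and that its pressure is $p_*=\max\{\tilde p,p^s\}$. This pressure is strictly increasing in $P$ and non-decreasing in $\theta$.

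The function $g(p,P)=p^{1/\gamma}\sqrt{2(P-\pi(p))}$ is decreasing in $p$ for $p\ge p^s$, and $g(p^s,P)$ is a constant multiple of $P^{(\gamma+1)/(2\gamma-2)}$. Therefore
\[
q=\theta^{-1/2}g(p_*,P),\qquad
w=\min\big\{p_*^{1/\gamma}v(p_*),\;\theta^{1/2}g(p^s,P)\big\}.
\]
The first formula shows that $q$ is non-increasing in $\theta$. The second shows that $w=q\theta$ is strictly increasing in $P$ and non-decreasing in $\theta$. It also shows that $q\to0$ as $P\to0$ if $P^0=0$. In $\cM_1$ we have $e=w$. In $\cM_2$, $q$ does not depend on the argument $\theta$, and $e=q\theta$. This proves (i)--(iv).

Finally, all pressures used are determined by strictly monotone equations that depend continuously on $(P,\theta,\hat U)$. The fluxes of the different branches agree at $P=P^c$ and at $P=P^0$. This gives the continuity.
\end{proof}

\subsection{Coupling by total pressure}
We collect the data and cross sections in $d=(\hat U_1,\dots,\hat U_N,a_1,\dots,a_N)$.

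\begin{theorem}\label{th:global}
Let $\gamma>1$, and let the models, the cross sections and the data be arbitrary.
\begin{enumerate}
\item[(a)] The generalised Riemann problem with {\rm(M), (P), (E)} has a solution if and only if
\begin{equation}\label{eq:novac}
\sum_{j=1}^Na_jq_j^{\min}<0 .
\end{equation}
The solution is unique.
\item[(b)] $P^*$ and the fluxes $F_j(U_j)$ are continuous functions of $d$ on the open set \eqref{eq:novac}.
\item[(c)] Near every $d$ whose solution has subsonic traces, $P^*$, $p_j$, $u_j$ and $F_j(U_j)$ are Lipschitz functions of $d$. If not all $u_j$ vanish, the same holds for $h^*$.
\end{enumerate}
\end{theorem}

If there is no $\cM_3$-pipe, \eqref{eq:novac} says that $\hat u_j<2\hat c_j/(\gamma-1)$ for at least one $j$. It fails only if the gas recedes in every pipe fast enough to leave a vacuum. Part (c) allows waves of any strength and any number of vanishing velocities.

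\begin{proof}
With the functions of Lemma~\ref{le:pipe}, put
\[
\cQ(P,\theta)=\sum_ja_jq_j,\qquad\cE(P,\theta)=\sum_ja_je_j,
\]
\[
m(P)=\sum_ja_jq_j^-,\qquad m_e(P)=\sum_ja_je_j^- .
\]
Then
\begin{equation}\label{eq:id}
\cE-\theta\cQ=\theta m-m_e .
\end{equation}
Solutions of the Riemann problem correspond to common zeros $(P^*,\theta^*)$ of $\cQ$ and $\cE$. If $m(P^*)>0$, then $\theta^*=m_e/m=h^*/P^*$. If $m(P^*)=0$, all traces are at rest and do not depend on $\theta^*$.

\medskip\noindent{\it Step 1: comparison.} We claim:
\begin{equation}\label{eq:comp}
\begin{array}{l}
\text{if $\cQ>0$ and $\cE>0$ at $(P,\theta)$, every solution has $P^*<P$;}\\
\text{if $\cQ<0$ and $\cE<0$ at $(P,\theta)$, every solution has $P^*>P$.}
\end{array}
\end{equation}
Suppose that both are positive and $P^*\ge P$. If $\theta^*\ge\theta$, then $\cE(P^*,\theta^*)>0$ by (ii). If $\theta^*\le\theta$, then $\cQ(P^*,\theta^*)>0$ by (iii). Both are impossible. The second statement is symmetric.

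\medskip\noindent{\it Step 2: uniqueness and necessity.} At a solution, some pipe has $q_j\ge0$, hence $P^*>P_j^c$. By (ii) and (iii), both $\cQ(P,\theta^*)$ and $\cE(P,\theta^*)$ then have the sign of $P-P^*$. By \eqref{eq:comp}, $P^*$ is unique. So is $\theta^*$ if $m>0$, and therefore the traces are unique. Letting $P\to0$ in the non-decreasing function $\cQ(P,\theta^*)$ gives \eqref{eq:novac}.

\medskip\noindent{\it Step 3: existence.} By \eqref{eq:novac}, $P_+=\max_jP_j^0$ is positive. If all $P_j^0$ are equal, take $P^*=P_+$. Otherwise consider, for $0<P<P_+$, the continuous functions
\[
\Theta(P)=m_e(P)/m(P),\qquad\varphi(P)=\cQ(P,\Theta(P)).
\]
By (i), $\Theta\ge\theta_{\min}:=\min_j\hat\theta_j$. Thus $\varphi(P)\le\cQ(P,\theta_{\min})$, which is negative for small $P$ by (iv) and \eqref{eq:novac}. Near $P_+$ the function $\Theta$ has an upper bound $\theta_{\max}$, so
\[
\liminf_{P\to P_+}\varphi(P)\ge\cQ(P_+,\theta_{\max})>0 .
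\]
Hence $\varphi$ has a zero, and $\cE$ vanishes there too by \eqref{eq:id}. This proves (a).

\medskip\noindent{\it Step 4: continuity.} The strict signs of $\cQ$ and $\cE$ at $(P^*\pm\varepsilon,\theta^*)$ persist under small changes of $d$. By \eqref{eq:comp}, $P^*$ is continuous. Where $m>0$, also $\theta^*$ and the fluxes are continuous. Points with $m=0$ have subsonic traces and are covered by the next step.

\medskip\noindent{\it Step 5: Lipschitz estimates.} Let $d_0$ have a solution $(P_0,\theta_0)$ with subsonic traces. If $m>0$, let $I$ be a small compact neighbourhood of $\theta_0$. If $m=0$, let $I\subset(0,\infty)$ be a compact interval with all $\vartheta_j(p_j^0)$ in its interior. For $d$ near $d_0$ we may take $\theta^*\in I$; in the second case this holds because $\theta^*$ is a mean of the incoming $\vartheta_j(p_j)$ or is arbitrary.

For $(P,d)$ near $(P_0,d_0)$ and $\theta\in I$, the states of Lemma~\ref{le:pipe} are subsonic. In an $\cM_1$-pipe they are given by
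\begin{equation}\label{eq:local}
\pi(p)+\frac{v^+(p)^2}{2\theta}+\frac{v^-(p)^2}{2\vartheta(p)}=P,\qquad
q=p^{1/\gamma}\Big(\frac{v^+}\theta-\frac{v^-}\vartheta\Big),\qquad e=p^{1/\gamma}v .
\end{equation}
In an isentropic pipe, $\pi+\chi v^2/(2\hat\theta)=P$, $q=p^{1/\gamma}v/\hat\theta$ and $e=\theta q^+-\hat\theta q^-$. The equation for $p$ is $C^1$, and its $p$-derivative is positive by Lemma~\ref{le:in}. Hence $p_j$ is a $C^1$ function of $(P,\theta,d)$. The functions $q_j,e_j$ are Lipschitz, and their one-sided $P$-derivatives have a positive lower bound.

Let $d,\tilde d$ be near $d_0$, with solutions $(P^*,\theta^*)$ and $(\tilde P^*,\tilde\theta^*)$. Define the residual
\[
r=\sum_j\big(|\tilde a_j\tilde q_j-a_jq_j|+|\tilde a_j\tilde e_j-a_je_j|\big)(P^*,\theta^*)\le C|\tilde d-d| .
\]
If $r>0$ and $C$ is large, both $\tilde\cQ$ and $\tilde\cE$ are positive at $(P^*+Cr,\theta^*)$ and negative at $(P^*-Cr,\theta^*)$. So \eqref{eq:comp} bounds $|\tilde P^*-P^*|$ by $Cr$; for $r=0$ this follows from uniqueness. Subtracting the identities $m\theta^*=m_e$ for the two solutions, we obtain
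\begin{equation}\label{eq:res}
|\tilde P^*-P^*|+m(P^*)\,|\tilde\theta^*-\theta^*|\le Cr .
\end{equation}
In the formulas for $p_j$ and $q_j$, the parameter $\theta$ appears only multiplied by $v^+$, and $u_j^+\le Cm(P^*)$ by (M). Hence \eqref{eq:res} shows that $p_j$, $u_j$ and $q_j$ are Lipschitz, even where $m=0$. So are the other flux components, $\chi q_ju_j+p_j$ and, in $\cM_1$, $p_j^{1/\gamma}u_jP^*$. If $m>0$, then $h^*=\theta^*P^*$ is Lipschitz by \eqref{eq:res}.
\end{proof}

\subsection{Coupling by enthalpy and entropy}
Fix a partition of the pipes into non-empty sets $\I_i$ and $\I_o$. A solution for (M), (H), (S) is called \emph{regular} if its traces are subsonic and have these flow directions. This is the setting of \cite[Theorem~4.1]{MLD}. For a regular stationary state $\bar U$, put $\bar m=\sum_{j\in\I_i}a_j|\bar q_j|$ and
\begin{equation}\label{eq:Delta}
\Delta=\sum_{j=1}^N\frac{a_j\bar\rho_j}{\bar c_j}
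+\frac1{c_p\bar m}\sum_{k\in\I_o^1}a_k\bar\rho_k\Big(\frac{\bar c_k}{\gamma-1}+\bar u_k\Big)
\sum_{j\in\I_i}\frac{a_j\bar\rho_j}{\bar c_j}(\bar s_j-\bar s^*).
\end{equation}

\begin{theorem}\label{th:enthalpy}
Consider the conditions {\rm(M), (H), (S)}.
\begin{enumerate}
\item[(a)] Let $|\I_i|=1$ or $\I_o^1=\emptyset$. Then arbitrary data have at most one regular solution. The set of $d$ having one is open, and the traces are $C^1$ functions of $d$ on it.
\item[(b)] Let $\bar U$ be a regular stationary state. If $\Delta\ne0$, all $d$ near $(\bar U,a)$ have exactly one solution with traces near $\bar U$, and these traces are $C^1$ in $d$. If $\Delta=0$, then for every $K$ there are data $\hat U$ arbitrarily close to $\bar U$ for which no solution has traces $U$ with $|U-\bar U|\le K|\hat U-\bar U|$.
\item[(c)] Let $|\I_i|\ge2$ and $\I_o^1\ne\emptyset$, with arbitrary cross sections and models. Every neighbourhood of a uniform state at rest contains a regular stationary state with $\Delta=0$. It also contains a regular stationary state whose Riemann problem has a second regular solution. Here the entropies of the isentropic pipes are chosen as part of the state.
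\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:in}, the non-choked incoming traces are $C^1$ functions of the common enthalpy $h$ on an open interval. They determine $s^*(h)$ and $\theta^*(h)=e^{(s^*(h)-s_0)/c_p}$. Lemma~\ref{le:pipe} gives the remaining traces, and (M) becomes $f(h)=0$ with
\[
f(h)=\sum_{j\in\I_i}a_jq_j(h)+\sum_{j\in\I_o^1}a_jq_j\Big(\frac h{\theta^*(h)},\theta^*(h)\Big)+\sum_{j\in\I_o\setminus\I_o^1}a_jq_j\Big(\frac h{\hat\theta_j},\hat\theta_j\Big).
\]
Regular solutions correspond to the zeros of $f$ at which the traces are subsonic and have the prescribed directions. Near such a zero, $f$ is $C^1$ in $(h,d)$.

(a) If $\I_o^1=\emptyset$, then $f$ is strictly increasing, and $f'>0$ at a regular zero. Now let $\I_i=\{1\}$. By Lemma~\ref{le:in}, $\theta^*=\vartheta_1$ is non-decreasing in $h$, while $P_1=h/\theta^*$ and $w_1$ have positive derivatives. Wherever the flow directions are the prescribed ones,
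\[
\theta^*f=a_1w_1+\sum_{j\in\I_o^1}a_je_j(P_1,\theta^*)+\theta^*\sum_{j\in\I_o\setminus\I_o^1}a_jq_j .
\]
The first term is strictly increasing with positive derivative. The others are non-decreasing by Lemma~\ref{le:pipe}, because $q_j>0$ on $\I_o$. So there is at most one regular zero, and $f'>0$ there. The implicit function theorem gives the rest.

(b) At waves of zero strength we have $dp=\rho c\,du$ in $\cM_1$ and $\cM_2$, and $dq=c\,d\rho$ in $\cM_3$. In all three models, the variations of an attainable trace therefore satisfy
\begin{equation}\label{eq:lin}
dq=\frac\rho c\,dh-\rho\Big(\frac c{\gamma-1}+u\Big)\frac{ds}{c_p},
\end{equation}
where $ds=0$ unless $j\in\I_o^1$. Consequently
\[
\frac{ds^*}{dh}=-\frac1{\bar m}\sum_{j\in\I_i}\frac{a_j\bar\rho_j}{\bar c_j}(\bar s_j-\bar s^*),\qquad f'(\bar h)=\Delta .
\]
If $\Delta\ne0$, the implicit function theorem applies.

If $\Delta=0$, there is some $k\in\I_o^1$. Near a subsonic state, $(h,s,q)$ are coordinates. Change the datum in pipe $k$ by keeping $h$ and $s$ and adding $\eta$ to $q$. Then $f(\bar h)=a_k\eta$. A solution satisfying the stated bound would be regular with $h-\bar h=O(\eta)$. This would give $0=f(h)=a_k\eta+o(\eta)$, which is false for small $\eta\ne0$.

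(c) Let the state at rest have the values $\rho^\circ,c^\circ,h^\circ,s^\circ$. Assume $1\in\I_i$, and put $a_*=\sum_{j\in\I_i\setminus\{1\}}a_j$ and $|a|=\sum_ja_j$. For $z>0$ and small $\varepsilon>0$, define a regular stationary state by $\bar h_j=h^\circ$ for all $j$ and
\[
(\bar q_1,\bar s_1)=(-\varepsilon,\,s^\circ-\varepsilon z),\qquad(\bar q_j,\bar s_j)=(-2\varepsilon,\,s^\circ),\quad j\in\I_i\setminus\{1\}.
\]
All outgoing pipes get the entropy $\bar s^*$ and the common mass flux determined by (M). Set
\[
b=\frac{\rho^\circ c^\circ}{(\gamma-1)c_p}\sum_{k\in\I_o^1}a_k,\qquad
z_0=\frac{|a|\,(a_1+2a_*)^2}{b\,a_1a_*}.
\]
Inserting this state into \eqref{eq:Delta} gives
\[
\lim_{\varepsilon\to0}\Delta=\frac{\rho^\circ}{c^\circ}\,|a|\Big(1-\frac z{z_0}\Big).
\]
By continuity in $z$, every small $\varepsilon$ admits some $z\in(z_0/2,2z_0)$ with $\Delta=0$.

For the second claim, let $z\le2z_0$ and $h=h^\circ+\varepsilon\xi c^\circ/\rho^\circ$. By \eqref{eq:lin}, the incoming traces have $q_j=\bar q_j+\varepsilon\xi+o(\varepsilon)$ and $s_j=\bar s_j+o(\varepsilon)$. Thus
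\[
s^*=s^\circ-\varepsilon z\,\omega(\xi)+o(\varepsilon),\qquad
\omega(\xi)=\frac{a_1(1-\xi)}{a_1(1-\xi)+a_*(2-\xi)} .
\]
There is $\xi_0>0$ such that all flow directions persist for $|\xi|\le\xi_0$ and small $\varepsilon$. On this interval, \eqref{eq:lin} gives
\[
\lim_{\varepsilon\to0}\frac f\varepsilon=|a|\,\xi+bz\,(\omega(\xi)-\omega(0))
=|a|\,\xi\Big(1-\frac{z/z_0}{1-\beta\xi}\Big),\qquad\beta=\frac{a_1+a_*}{a_1+2a_*}.
\]
Fix $z\ne z_0$ so close to $z_0$ that $\xi_1=(1-z/z_0)/\beta$ lies in $(-\xi_0,\xi_0)$. The limit changes sign at $\xi_1\ne0$. Hence, for small $\varepsilon$, $f$ has a regular zero besides $h^\circ$.
\end{proof}

The proofs in \cite{LM,MLD} reduce the Jacobian to $3\times3$ blocks that contain only the incoming pipe of largest entropy. This reduction omits the negative terms in the last sum of \eqref{eq:Delta}. The degeneracy occurs at mild conditions: for three equal pipes in the example above, it needs only $\bar s_2-\bar s_1\approx27(\gamma-1)c_p|\bar u_1|/\bar c_1$.

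The next result shows that replacing (H) alone would not help.

\begin{proposition}\label{pr:nogo}
Consider three $\cM_1$-pipes with data at rest, fixed potential temperatures with $\hat\theta_1\ne\hat\theta_2$, and pressures $p^\circ+y_j$. It is impossible to assign attainable traces to all small $y\in\R^3$ in such a way that
\begin{enumerate}
\item[(1)] $(p_j,u_j,q_j)$ is continuous in $y$ and equals $(p^\circ,0,0)$ at $y=0$;
\item[(2)] $\sum_ja_jq_j=\sum_ja_jq_jh_j=\sum_ja_jq_js_j=0$;
\item[(3)] gas flows towards lower pressure: $\sum_ja_jq_jy_j<0$ unless $y_1=y_2=y_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $y\mapsto(a_jq_j)_j$ sends the circle $|y|=\varepsilon$ of the plane $\sum_jy_j=0$ into that plane. By (3), it is homotopic to $y\mapsto-y$ through maps without zeros. So it takes every direction, and at some point of the circle $a_1q_1=a_2q_2<0$. There (2) yields
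\[
h_3=\tfrac12(h_1+h_2),\qquad\theta_3=\sqrt{\theta_1\theta_2}.
\]
Let $\varepsilon\to0$. By Lemma~\ref{le:in} and (1), $\theta_j=\vartheta_j(p_j)\to\hat\theta_j$ for $j=1,2$. Inserting $h_j=\theta_j\pi(p_j)+u_j^2/2$, we obtain $(\hat\theta_1\hat\theta_2)^{1/2}=(\hat\theta_1+\hat\theta_2)/2$. This contradicts $\hat\theta_1\ne\hat\theta_2$.
\end{proof}

The solution of Theorem~\ref{th:global} satisfies (1), (3) and the first two equalities in (2). Indeed, $q_j$ has the sign of $P^*-\pi(p^\circ+y_j)$, which gives (3). The third equality is replaced by the second law.

\section{The Cauchy Problem at the Junction}\label{sec:cauchy}
\begin{definition}
An \emph{entropic solution} with initial data $U_0$ is a map $U\in{\bf C}^0([0,\infty);{\bf L}^1_{loc})$ with $U(0)=U_0$ and $U(t)\in{\bf BV}$ for all $t$, such that the following hold. In each pipe, $U$ is a weak solution for $x>0$ and satisfies the entropy inequality for all convex entropies. The traces $U(0^+,t)$ satisfy the coupling conditions for a.e.\ $t>0$.
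\end{definition}

\subsection{Fixed flow directions}
If no velocity vanishes, we can use the following case of \cite[Theorem~2.2]{CGu}. Consider a smooth strictly hyperbolic system on $x>0$, with genuinely nonlinear or linearly degenerate fields. Assume that its speeds at $\bar U$ are nonzero and that both signs occur. Let $\Phi\in C^1$ satisfy $\Phi(\bar U)=0$, and let $D\Phi(\bar U)$ be bijective on the span of the eigenvectors with positive speed. Then the problem with $\Phi(U(0^+,t))=0$ generates an ${\bf L}^1$-Lipschitz semigroup of weak entropy solutions. Its domain contains all functions in $\bar U+{\bf L}^1$ of sufficiently small total variation.

\begin{theorem}
Let $\bar U$ be subsonic with all $\bar u_j\ne0$. Assume that $\bar U$ is stationary for {\rm(M), (P), (E)}, or stationary for {\rm(M), (H), (S)} with $\Delta\ne0$. Then the corresponding Cauchy problem generates such a semigroup.
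\end{theorem}

\begin{proof}
As in \cite{CHS}, rescale $x$ in each pipe so that all characteristic speeds become distinct, and regard the pipes as one system. There are $N+|\I_o^1|$ positive speeds and as many coupling conditions. So it suffices to show that the linearised conditions have trivial kernel on variations of attainable traces.

For (H), (S), a kernel vector is determined by $dh$ and satisfies $\Delta\,dh=0$. For (P), (E), it is determined by $(dP^*,d\theta^*)$ and satisfies $d\cQ=d\cE=0$. We have $\cQ_P,\cE_P>0$ and $\cQ_\theta\le0\le\cE_\theta$. Moreover, $\cE_\theta-\theta\cQ_\theta=m>0$ by \eqref{eq:id}. Hence $\cQ_P\cE_\theta-\cQ_\theta\cE_P>0$.
\end{proof}

\subsection{Stagnant pipes and flow reversal}
In a stagnant $\cM_1$-pipe, the number of boundary conditions changes with the sign of $u_j(0^+,t)$. Contacts can leave the junction and return to it repeatedly, and the cited theorem does not apply.

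\begin{theorem}\label{th:reversal}
Let $\bar U$ be a subsonic stationary state for {\rm(M), (P), (E)} in which not all velocities vanish. Let $Z$ be the set of $\cM_1$-pipes with $\bar u_j=0$, and assume $\bar\theta_j=\bar h^*/\bar P^*$ for $j\in Z$. Then there are $\delta_0,K>0$ with the following property. If
\[
\delta:=\|U_0-\bar U\|_{{\bf L}^\infty}+TV(U_0)\le\delta_0,
\]
there is an entropic solution for all $t\ge0$, and
\[
\|U(t)-\bar U\|_{{\bf L}^\infty}+TV(U(t))\le K\delta,\qquad\|U(t)-U(t')\|_{{\bf L}^1}\le K|t-t'| .
\]
\end{theorem}

\begin{proof}
We use {\sc Glimm}'s scheme \cite{G}, see also \cite[Chapt.~13]{D}. As usual for boundary problems \cite{A,CGu}, waves that move towards the boundary get a larger weight. All states will stay in a small neighbourhood of $\bar U$, on which Theorem~\ref{th:global}(c) applies and $m$ has a positive lower bound.

\medskip\noindent{\it Step 1: the scheme.} Let $\Lambda$ exceed the moduli of all wave speeds, and take the mesh size $\ell$ and the time step $\ell/(2\Lambda)$. The approximation $U^\ell$ starts each step constant on the cells $(i\ell,(i+1)\ell)$, $i\ge0$. We solve standard Riemann problems at $x=i\ell$, $i\ge1$, and use Theorem~\ref{th:global} at the junction. The new cell values are sampled at $x=(i+\xi)\ell$. Here $\xi\in(0,1)$ is uniformly distributed, common to all cells and pipes, and independent from step to step.

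Acoustic waves are measured by their jump in $p$, and contacts by their jump in $\theta$. Let $\sigma_j$ be the acoustic wave that leaves the junction in pipe $j$. In every $\cM_1$-pipe with $\bar u_j\ge0$ we also count a contact of strength
\[
\tau_j=\vartheta_j(p_j)-\theta^*
\]
at the junction. It is a real wave if $u_j>0$. If $u_j\le0$, it is a fictitious wave that stays at $x=0$.

We call a wave \emph{incoming} if it is a $1$-wave, or a contact in a pipe with $\bar u_j<0$. Let $L$ be the sum of the absolute strengths of all waves, the incoming ones multiplied by a constant $K_1\ge1$. Let $Q$ be Glimm's sum over the approaching pairs in each pipe. Both include the fictitious contacts. For $j\in Z$, let $\Gamma_j$ be the total strength of the contacts issuing from grid points $x>0$ in pipe $j$. We define
\[
R=\sum_{j\in Z}u_j^-\,\Gamma_j,\qquad Y=L+K_2(Q+R),
\]
where $u_j$ is the trace velocity. The state at $x=\infty$ never changes. Hence all states, including the traces, lie within $C(\delta+L)$ of $\bar U$. Below, $C$ is independent of $K_1,K_2$, and $\triangle$ denotes the change in one time step.

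\medskip\noindent{\it Step 2: interactions at the junction.} If $\xi\le1/2$, the new value in the first cell of each pipe is a value of the junction solution. The old traces are attainable from it, so by uniqueness they do not change. Some of the junction waves pass to the grid point $\ell$. A contact can do so only if $u_j>0$. In this case we set $\alpha=\beta_j=0$.

If $\xi>1/2$, the junction absorbs waves of negative speed from the grid point $\ell$. These are incoming waves of total strength $\alpha$, and contacts $\beta_j$ in the pipes $j\in Z$. Put $\beta_j=0$ for $j\notin Z$, and
\[
\zeta_1=\sum_{j\in Z}|\beta_j\sigma_j|,\qquad\zeta_2=\sum_{j\in Z}|\beta_j|u_j^-,\qquad\zeta=\zeta_1+\zeta_2 .
\]
We claim that, wherever the quantities are defined,
\begin{equation}\label{eq:junction}
|\triangle P^*|+|\triangle p_j|+|\triangle u_j|+|\triangle q_j|+|\triangle\sigma_j|+|\triangle\tau_j-\beta_j|\le C(\alpha+\zeta).
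\end{equation}

In the coordinates $(p,u,\theta)$, the new junction data arise from the old ones by adding $\beta_j$ to $\hat\theta_j$, followed by a change of size $O(\alpha)$. Theorem~\ref{th:global}(c) covers the latter change. For the former, note that $v(p)-\hat u$ is proportional to $\hat\theta^{1/2}$ and $\vartheta(p)$ is proportional to $\hat\theta$. At $p=p_j$, therefore, $v$ changes by $O(|\beta_j\sigma_j|)$ and $\vartheta$ changes by $\beta_j+O(|\beta_j\sigma_j|)$.

In \eqref{eq:local}, $\vartheta$ appears only multiplied by $v^-$. Thus, at fixed $(P^*,\theta^*)$, the quantities $p_j,q_j,e_j$ change by $O(\zeta)$. The residual in \eqref{eq:res} is then $O(\zeta)$, so $P^*$ and $\theta^*$ change by $O(\zeta)$. This proves \eqref{eq:junction}.

\medskip\noindent{\it Step 3: decay of $Y$.} At a grid point $x>0$, parts of two neighbouring fans merge. By Glimm's interaction estimate, the strengths add up family by family. The total error is at most $CD$, where $D$ is the sum of the products of the approaching waves that merge. Put $X=\alpha+\zeta+D$. Together with \eqref{eq:junction} we get
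\begin{align*}
\triangle L&\le-K_1\alpha+C(\alpha+\zeta)+CK_1D,\\
\triangle Q&\le-D-\zeta_1+CLX,\\
\triangle R&\le-\zeta_2+C(\delta+L)X .
\end{align*}
The first line holds because $\beta_j$ merges into $\tau_j$, which has the same weight. In the second line, the approaching pairs $(\sigma_j,\beta_j)$ disappear in addition to those counted in $D$.

For the third line, write $\triangle(u_j^-\Gamma_j)=u_j^-\triangle\Gamma_j+(\Gamma_j+\triangle\Gamma_j)\triangle u_j^-$. The second term is at most $CLX$ by \eqref{eq:junction}. Further, $\triangle\Gamma_j\le-|\beta_j|+CD$, unless a contact passes from the junction to the grid point $\ell$. But in that case $u_j^-=0$.

Choose $K_1=C+2$ and $K_2=CK_1+2$. Then $\triangle Y\le-X$ as long as $2CK_2(\delta+L)\le1$. Initially $Y=O(\delta)$, since the assumption on $\bar\theta_j$ makes all $\tau_j$ vanish at $\bar U$. For small $\delta_0$, induction shows that the scheme is defined for all times, that $L\le Y=O(\delta)$, and that the sum of $X$ over all steps is $O(\delta)$. By \eqref{eq:junction}, the boundary fluxes $t\mapsto F_j(U_j^\ell(0^+,t))$ also have total variation $O(\delta)$.

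\medskip\noindent{\it Step 4: the limit.} By Helly's theorem and Glimm's consistency argument, there are sampling sequences and mesh sizes $\ell\to0$ for which $U^\ell$ converges in ${\bf L}^1_{loc}$ and the sampling errors tend to zero. The limit $U$ is a weak entropy solution in each pipe and satisfies the stated bounds.

The consistency argument uses only the variation bound and the uniform sampling within each cell. It therefore also applies to test functions that do not vanish at $x=0$. For those, the weak formulations of $U^\ell$ and $U$ contain the respective boundary fluxes. Comparing them shows that $F_j(U_j^\ell(0^+,\cdot))$ converges to $F_j(U_j(0^+,\cdot))$ in distributions. By Step~3, a subsequence converges for a.e.\ $t$.

Fix such a $t$, and let $U^\infty$ be a limit point of the traces $U^\ell(0^+,t)$. Near $\bar U$, (E) can be written as the continuous relation $q_j^+(h_j-h^*)=0$ for all $\cM_1$-pipes. Hence $U^\infty$ satisfies (M), (P), (E). Moreover, $F_j(U_j^\infty)=F_j(U_j(0^+,t))$ for all $j$.

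For $j\notin Z$, the flux $F_j$ is injective near $\bar U_j$, so the two states agree. For $j\in Z$ and $q_j\ne0$, two different states with equal flux form a standing shock, one side of which is supersonic. So again they agree. For $j\in Z$ and $q_j=0$, both states are at rest with the same pressure, and only this pressure enters the coupling conditions. Thus $U(0^+,t)$ satisfies (M), (P), (E).
\end{proof}

\end{document}
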